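# Necessary and sufficient conditions for the survival asymptotics of branching processes in random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** The survival probability of a branching process in an i.i.d. environment classically has order $n^{-1/2}$, $\gamma^n n^{-3/2}$ or $\gamma^n n^{-1/2}$ in the critical, weakly subcritical and intermediately subcritical regimes. We determine exactly which offspring laws give these asymptotics. In the two subcritical regimes the answer is an $x\log^2x$ condition. In the critical regime it is an integral test lying strictly between $x\log x$ and $x\log^2x$. The criteria extend to environments of infinite variance. We also prove the critical asymptotics for every oscillating environment, without Spitzer's condition, under a uniform moment bound on the offspring.

## 1. Introduction and results

Let $f=f_1,f_2,\dots$ be i.i.d. random probability generating functions with $m=f'(1)\in(0,\infty)$ and $\mathbb P(m=1)<1$. Let $Z_0=1$. Given $(f_n)$, the individuals of generation $n-1$ reproduce independently according to $f_n$, and $Z_n$ is the size of generation $n$. Put

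$$X_n=\log f_n'(1),\quad S_n=X_1+\dots+X_n,\quad L_n=\min_{0\le k\le n}S_k,\quad M_n=\max_{0\le k\le n}S_k,$$

$$X=X_1,\qquad W=Z_1/m,\qquad \lambda=\log^+W .$$

The process is *critical* if $S$ oscillates; we then set $\beta=0$. If $\gamma=\mathbb E e^{\beta X}<\infty$ and $\mathbb E[Xe^{\beta X}]=0$ for some $\beta\in(0,1]$, it is *weakly subcritical* ($\beta<1$) or *intermediately subcritical* ($\beta=1$).

Let $\mathbf P$ be the law obtained by tilting each $f_n$ by $e^{\beta X_n}/\gamma$. In the critical case $\mathbf P=\mathbb P$. In all three cases $S$ oscillates under $\mathbf P$. Let $u$ and $v$ be the renewal functions of its strict ascending and strict descending ladder heights. They satisfy $u(0)=v(0)=1$ and vanish on $(-\infty,0)$. The same letters denote the renewal measures.

### Previous results

Kozlov [11] found the order $n^{-1/2}$ for critical processes with $\mathbb EX^2<\infty$, and Geiger and Kersting [8] obtained the exact asymptotics. The subcritical regimes were treated by Guivarc'h and Liu [10] and by Geiger, Kersting and Vatutin [9]. The strongest results I know use $\zeta=\mathbb E[W^2;Z_1\ge a\mid f]$, for some fixed $a$.

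* **Critical regime.** Afanasyev, Geiger, Kersting and Vatutin [1] proved $\mathbb P(Z_n>0)\sim\theta\,\mathbb P(L_n\ge0)$ with $\theta>0$. They assume Spitzer's condition $\mathbb P(S_n>0)\to\rho\in(0,1)$, together with $\mathbb E(\log^+\zeta)^{1/\rho+\varepsilon}<\infty$ and $\mathbb E[v(X)(\log^+\zeta)^{1+\varepsilon}]<\infty$. If $S$ is attracted without centring to a two-sided $\alpha$-stable law, then $\mathbb E(\log^+\zeta)^{\alpha+\varepsilon}<\infty$ suffices. Dong, Smadi and Vatutin [6] treated certain walks in the Cauchy domain with $\rho\in\{0,1\}$.
* **Weak and intermediate regimes.** Afanasyev, Böinghoff, Kersting and Vatutin [2, 3] obtained the exact asymptotics under $\mathbf E(\log^+\zeta)^{\alpha+\varepsilon}<\infty$ and the following assumption.

> **(A)** Under $\mathbf P$, $X$ is non-lattice, and $S_n/a_n$ converges in law to a stable law of index $\alpha\in(1,2]$ for some $a_n>0$.

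All these moment conditions force the offspring variance to be finite a.s. To my knowledge, no necessary and sufficient condition was known in any of the three regimes.

### New results

Define

$$g(y)=\log\frac{m e^{-y}}{1-f(1-e^{-y})}\ge0,\qquad y\ge0 .$$

Let $H$ be the first weak ascending ladder height of $S$.

**Theorem 1 (critical regime).** Suppose that $S$ oscillates and $\mathbb EH<\infty$. This holds whenever $\mathbb EX=0$ and $\mathbb E(X^+)^2<\infty$. Then $\mathbb P(Z_n>0)/\mathbb P(L_n\ge0)$ has a finite limit. The limit is positive if and only if

$$\int_{[0,\infty)}\mathbb E g(y)\,v(dy)<\infty .$$

**Theorem 2 (arbitrary critical environment).** Suppose that $S$ oscillates and that $\mathbb E[W^{1+\delta};Z_1\ge a\mid m]\le C$ a.s., for some constants $\delta\in(0,1]$ and $a,C<\infty$. Then $\mathbb P(Z_n>0)/\mathbb P(L_n\ge0)$ has a finite positive limit.

This covers every critical process with Poisson, geometric or uniformly bounded offspring.

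**Theorem 3 (intermediate regime).** For every intermediately subcritical process, $\gamma^{-n}\mathbb P(Z_n>0)/\mathbf P(M_n\le0)$ has a finite limit. The limit is positive if and only if

$$\mathbb E[Z_1\,\lambda\,u(\lambda)]<\infty .$$

**Theorem 4 (weak regime).** For a weakly subcritical process satisfying (A), $na_n\gamma^{-n}\mathbb P(Z_n>0)$ has a finite limit. The limit is positive if and only if

$$\mathbb E[m^\beta W(\lambda+X^+)\,u(\lambda)]<\infty .$$

**Corollary 5 (finite variance).** Suppose that $\mathbf EX=0$ and $\mathbf EX^2<\infty$. In the weak regime suppose also that $X$ is non-lattice. Then $\mathbb P(Z_n>0)\sim c\,r_n$ with $c\in(0,\infty)$ if the condition below holds, and $\mathbb P(Z_n>0)=o(r_n)$ otherwise.

| regime | $r_n$ | condition |
|---|---|---|
| critical | $n^{-1/2}$ | (K): $\displaystyle\ \mathbb E\int_0^1\log\frac{m(1-s)}{1-f(s)}\,\frac{ds}{1-s}<\infty$ |
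| weak | $\gamma^nn^{-3/2}$ | $\mathbb E[m^\beta W\lambda^2]<\infty$ |
| intermediate | $\gamma^nn^{-1/2}$ | $\mathbb E[Z_1\lambda^2]<\infty$ |

**Proposition 6.** Let $\mathbb EX=0$ and $\mathbb EX^2<\infty$.

1. $\mathbb E[W\lambda^2]<\infty$ implies (K), and (K) implies $\mathbb E[W\lambda]<\infty$.
2. If $\mathbb E[W;Z_1\le A(m\vee1)\mid f]\ge\varepsilon$ a.s. for some constants $A,\varepsilon>0$, then (K) is equivalent to $\mathbb E[W\lambda]<\infty$.
3. In general neither implication in 1 can be reversed, and the joint law of $(m,Z_1)$ does not determine whether (K) holds.

For critical processes with $\mathbb EH=\infty$ we obtain only the sufficient condition of Theorem 2. It neither contains nor is contained in the conditions of [1].

### Method

The starting point is an idea that Cardona-Tobón and Pardo [5] used to study explosion of continuous-state processes in a Lévy environment. They bound the solution of the quenched backward equation by an additive functional of the environment. They then estimate the mean of this functional, for the environment conditioned to stay on a half-line, through the two ladder renewal measures. No second moment of the offspring enters.

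We apply this idea to extinction. In the subcritical regimes we show that finiteness of the mean is also necessary. In the critical regime the functional may diverge while the classical asymptotics still hold. There we use exchangeability to compare its growth with that of the ladder heights.

Conditioned environments and time reversal were used for these processes in [1, 8, 9]. The block decomposition in Section 4 is a finite-time form of Tanaka's decomposition [13], which also appears in [1].

Throughout, $c$ and $C$ denote positive constants that may change from line to line.

## 2. The backward recursion

Given $f$, let $\xi^*$ have the size-biased offspring law, and write $P_f,E_f$ for this conditional law. Put $\Lambda=\log(\xi^*/(2m))$. Attach such variables independently to all generations. For $\phi\ge0$,

$$\mathbf E\,\phi(X,\xi^*)=\gamma^{-1}\mathbb E[m^\beta W\phi(X,Z_1)].\tag{1}$$

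With $s=e^{-y}$ we have

$$e^{-g(y)}=E_f\Big[\frac1{\xi^*}\sum_{i=0}^{\xi^*-1}(1-s)^i\Big].$$

So $g$ is finite, continuous and nonincreasing, with $g(\infty)=0$. Put $q=1-e^{-g}$. For integers $r\ge1$,

$$\max\Big(1-\frac{rs}2,\ \frac1{1+rs}\Big)\le\frac1r\sum_{i=0}^{r-1}(1-s)^i\le\frac1{rs}.$$

These bounds and Jensen's inequality give

$$\tfrac12P_f(\Lambda\ge y-X)\le q(y)\le E_f\min(1,e^{\Lambda+X-y}),\qquad g(y)\le E_f\log(1+\xi^*e^{-y}).\tag{2}$$

Since $q$ is concave in $s$ and vanishes at $s=0$, we also have $q(y+d)\ge e^{-d}q(y)$ for $d\ge0$.

Define

$$F(y)=-\log\big(1-f(1-e^{-y})\big)=y-X+g(y).$$

This map is nonnegative and strictly increasing. Hence $F$ and $g$ are 1-Lipschitz, and $F(y)\ge(y-X)^+$. Let $F_j,g_j,q_j$ correspond to $f_j$. Define two Markov chains started at $y\ge0$:

$$Y^y_n=F_n(Y^y_{n-1}),\qquad Q^y_n=(Q^y_{n-1}-X_n)^+ .$$

We omit the superscript when $y=0$. Then $Y^y_n\ge Q^y_n$ and $Q_n=M_n-S_n$.

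The quenched survival probability is $\exp(-F_1\circ\dots\circ F_n(0))$. Reversing the order of the environment gives

$$\mathbb P(Z_n>0)=\mathbb Ee^{-Y_n}.$$

Moreover,

$$Y^y_n=y-S_n+D^y_n,\qquad\text{where}\quad D^y_n=\sum_{j=1}^n g_j(Y^y_{j-1}).\tag{3}$$

For $K\ge0$ put

$$\Delta^K_j=g_j\big(K+(Q_{j-1}\vee X_j)\big)=g_j(K+Q_j+X_j).$$

If $z\ge Q_{j-1}$ and $b\ge0$, then

$$F_j(K+z+b)\le F_j\big(K+(z\vee X_j)\big)+b\le K+(z-X_j)^++b+\Delta_j^K.\tag{4}$$

## 3. Two lemmas on oscillating walks

In this section $S$ is any oscillating walk under a law $P$. Its steps are $X_j=X(\omega_j)$, where the marks $\omega_j$ are i.i.d.

Put $p_n=P(L_n\ge0)$ and $T=\min\{n\ge1:Q_n=0\}$, so that $H=S_T$. Let $U$ be the renewal measure of $H$, and write $U(x)=U[0,x]$. It is a constant multiple of $u$. Renewal functions are subadditive on $[0,\infty)$ and are $O(1+x)$.

We recall some standard facts; see [7, Ch. XII] and [4]. Time reversal gives, for $y,z\ge0$,

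$$P(Q_n^y\le z)=P(z+L_n\ge0,\ z+S_n\ge y).\tag{5}$$

In particular $P(Q_n=0)=p_n$. Splitting at the last zero of $Q$ and using duality,

$$P(Q_n\in\cdot)=\sum_{k=0}^np_{n-k}P(Q_k\in\cdot,\,T>k),\qquad v(\cdot)=\sum_{k\ge0}P(Q_k\in\cdot,\,T>k).\tag{6}$$

The measure $v$ is invariant for $Q$, and $Ev(x+X)=v(x)$ for $x\ge0$. Splitting at the first minimum shows that, for $\phi\ge0$,

$$\int\phi(y)\,G(x,dy):=\sum_{k\ge0}E[\phi(x+S_k);\,x+L_k\ge0]=\int_{[0,x]}v(dw)\int U(dy)\,\phi(x-w+y).\tag{7}$$

Since $H=\sum_{k<T}(X_{k+1}-Q_k)^+$, formula (6) and subadditivity give

$$EH=E\int_0^{X^+}v(t)\,dt\ \ge\ \tfrac12E[X^+v(X^+)].\tag{8}$$

The equality shows that $E(X^+)^2<\infty$ implies $EH<\infty$.

**Lemma 7.** The following hold for $x\ge0$, with constants independent of $n$ and $x$.

(a) $p_{n+1}/p_n\to1$ and $P(L_n\ge-x)/p_n\to v(x)$.

(b) For each $\delta>0$, $P(L_n\ge-x)\le C_\delta e^{\delta x}p_n$.

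(c) If $EH<\infty$, then $P(L_n\ge-x)\le Cv(x)p_n$.

(d) Uniformly over intervals $I$ of length 1,

$$\sum_{j=0}^{n-1}P(L_j\ge-x,\,S_j\in I)\,p_{n-1-j}\le C\,P(L_n\ge-x).$$

*Proof.* (a) The lower bound goes back to [4]. Since $p_n$ is nonincreasing, (6) gives $P(Q_n\in\cdot)/p_n=v_n+v_n'$, where $v_n\uparrow v$ and $v_n'$ is a nonnegative measure. Choose $l\ge1$ with $P(Q_l^x=0)>0$. Then

$$1\ge\frac{p_{n+l}}{p_n}\ge\int v_n(dy)P(Q_l^y=0)+v'_n[0,x]\,P(Q_l^x=0).$$

By invariance, the integral tends to $v(\{0\})=1$. Hence $p_{n+l}/p_n\to1$ and $v_n'[0,x]\to0$.

(b) Let $\sigma$ be the first time that $S>x$, and $\tau$ the first time that $S<0$. Put $\chi(x)=P(\sigma<\tau)>0$. The strong Markov property gives

$$p_n\ge\chi(x)P(L_n\ge-x).$$

Choose $K$ such that $S$ exceeds 1 before going below $-K$ with probability at least $e^{-\delta}$. Then $\chi(K+i)\ge\chi(K)e^{-\delta i}$ for integers $i\ge0$, which proves (b).

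(c) Stop the martingale $v(S_n)1_{\{\tau>n\}}$ at $\sigma$, and distinguish whether $X_\sigma\le x$. This gives

$$1=E[v(S_\sigma);\sigma<\tau]\le v(2x)\chi(x)+U(x)\,E[v(x+X);X>x].$$

The last term is at most $CE[(1+X)v(X);X>x]$, which tends to 0 by (8). So $\chi(x)\ge c/v(x)$.

(d) Choose $l$ with $c_0=P(L_l\ge0,S_l>1)>0$. For $0\le j<n$, consider the event that

* $L_j\ge-x$ and $S_j\in I$;
* $S_{j+i}\ge S_j$ for $1\le i\le l$, and $S_{j+l}>S_j+1$;
* $S_i\ge S_{j+l}$ for $j+l\le i\le n-1+l$.

Its probability is $c_0$ times the $j$th summand, and it is contained in $\{L_n\ge-x\}$. Two such events are disjoint if their indices differ by at least $l$. So (d) holds with $C=l/c_0$. ∎

Let $P_x^\uparrow$ be the law with density $v(x+S_k)1_{\{x+L_k\ge0\}}/v(x)$ on $\sigma(\omega_1,\dots,\omega_k)$ for each $k$.

**Lemma 8.** Let $\mathcal B$ be a measurable set of pairs $(y,\omega)$, and put

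$$I(s,\omega)=\int U(dy)\,1_{\mathcal B}(s+y,\omega)\,v(s+y+X(\omega)).$$

Suppose there are a finite function $J(\omega)\ge0$ with $EJ=\infty$ and constants $c_1,c_2>0$ such that:

(i) $I(s,\omega)\le c_2J(\omega)$ for all $s\ge0$;

(ii) for each $x\ge0$, $\inf_{0\le s\le x}I(s,\omega)\ge c_1J(\omega)$ outside a set on which $J$ is integrable.

Then, for every $x\ge0$, $P_x^\uparrow$-a.s. we have $(x+S_{j-1},\omega_j)\in\mathcal B$ for infinitely many $j$.

*Proof.* Let $N_t$ count those $j$ for which in addition $J(\omega_j)\le t$. Put $e_t=E[J;J\le t]$, which tends to infinity. By (7),

$$E^\uparrow_xN_t=\frac1{v(x)}\int_{[0,x]}v(dw)\,E[I(x-w,\omega);J\le t].$$

So $\sup_xE_x^\uparrow N_t\le c_2e_t$, and $E_x^\uparrow N_t\ge c_1e_t-O(1)$ for fixed $x$. The Markov property gives $E_x^\uparrow N_t^2\le c_2e_t+2c_2^2e_t^2$.

By the Paley–Zygmund inequality, $P_x^\uparrow(N_\infty=\infty)\ge c_1^2/(8c_2^2)$ for every $x$. The Markov property and Lévy's zero-one law then show that this probability is 1. ∎

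## 4. The critical regime

The zeros $0=T_0<T_1<\cdots$ of $Q$ cut the environment into i.i.d. blocks. Put

$$H_i=S_{T_i}-S_{T_{i-1}},\qquad\Phi_i=F_{T_i}\circ\dots\circ F_{T_{i-1}+1},\qquad\Theta_l=\Phi_1\circ\dots\circ\Phi_l(0).$$

The sequence $\Theta_l$ increases to a limit $\Theta\in[0,\infty]$. Let $\pi$ be the law of $\Theta$.

Let $\mathbb P_n=\mathbb P(\,\cdot\mid Q_n=0)$, and let $\pi_n$ be the law of $Y_n$ under $\mathbb P_n$. On $\{Q_n=0\}$ define $N$ by $T_N=n$. Under $\mathbb P_n$ and given $N$, the first $N$ blocks are exchangeable. Hence $\pi_n$ is also the $\mathbb P_n$-law of $\Theta_N$.

If an event $A$ depends only on the first $l$ blocks, then

$$\mathbb P_n(A,\,N\ge l)=\mathbb E[p_{n-T_l}/p_n;\,A,\,T_l\le n]\ge\mathbb P(A,\,T_l\le n).$$

Applying this also to the complement of $A$ proves the following fact.

> **(B)** For fixed $l$, $\mathbb P_n(N\ge l)\to1$, and the $\mathbb P_n$-law of the first $l$ blocks converges in total variation to their $\mathbb P$-law.

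In particular, if $\Theta=\infty$ a.s., then $\pi_n\to\pi$ weakly on $[0,\infty]$.

### Step 1. Reduction to the convergence of $\pi_n$

*If $\pi_n\to\pi$ weakly on $[0,\infty]$, then $\mathbb P(Z_n>0)/p_n$ has a finite limit. The limit is positive exactly when $\mathbb P(\Theta<\infty)>0$.*

Put $\varphi_k(y)=\mathbb E[e^{-Y_k^y};T>k]$ and $\varphi_k(\infty)=0$. These functions are continuous on $[0,\infty]$. Splitting at the last zero of $Q$,

$$\frac{\mathbb P(Z_n>0)}{p_n}=\sum_{k=0}^n\frac{p_{n-k}}{p_n}\int\varphi_k\,d\pi_{n-k}.$$

The $k$th term is at most $(p_{n-k}/p_n)\,\mathbb E[e^{-Q_k};T>k]$. These bounds converge termwise. By (6) and Lemma 7(a),(b), their sum is

$$\int_0^\infty e^{-x}\frac{\mathbb P(L_n\ge-x)}{p_n}\,dx\ \longrightarrow\ \int_0^\infty e^{-x}v(x)\,dx=\sum_{k\ge0}\mathbb E[e^{-Q_k};T>k]<\infty .$$

The generalized dominated convergence theorem shows that $\mathbb P(Z_n>0)/p_n\to\sum_k\int\varphi_k\,d\pi$. Since $\varphi_0(y)=e^{-y}$, the claim follows.

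### Step 2. A sufficient condition

*If*

$$\lim_{K\to\infty}\limsup_{n\to\infty}\ \mathbb E\Delta_n^K/p_n=0,\tag{9}$$

*then $\Theta<\infty$ a.s. and $\pi_n\to\pi$.*

We first prove tightness. Let $B_i=\sum_{T_{i-1}<j\le T_i}\Delta_j^K$, which is a function of the $i$th block. Iterating (4) over a block gives $\Phi_i(y)\le K+(y-K-H_i)^++B_i$. Hence

$$\Theta_N\le K+\max_{1\le j\le N}\Big(\sum_{i\le j}B_i-\sum_{i<j}H_i\Big).\tag{10}$$

Since $\mathbb P(Q_k^y=0)\le p_k$, the Markov property and (6) give

$$\mathbb E_nB_1\le\frac1{p_n}\sum_{j=1}^n\mathbb E[\Delta_j^K;\,T>j-1]\,p_{n-j}=\frac{\mathbb E\Delta_n^K}{p_n}.$$

Let $\eta=\mathbb E[H\wedge1]>0$. Let $\bar B_j$ and $\bar H_j$ be the averages of $B_i$ and of $H_i\wedge1$ over $i\le j$. Given $N$, these are reverse martingales in $j\le N$, by exchangeability. Doob's inequality gives

$$\mathbb P_n\Big(\max_{j\le N}\bar B_j>\frac\eta4\Big)\le\frac4\eta\,\mathbb E_nB_1,\qquad \mathbb P_n\Big(N\ge l,\ \min_{l\le j\le N}\bar H_j<\frac\eta2\Big)\le\frac2\eta\,\mathbb E_n|\bar H_l-\eta| .$$

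Suppose that $N\ge l$ and neither event occurs. Then the terms of the maximum in (10) are at most $l$ for $j\le l$, and at most 0 for $j>l$. Using (B), we obtain

$$\limsup_n\mathbb P_n(\Theta_N>K+l)\le\frac4\eta\limsup_n\frac{\mathbb E\Delta_n^K}{p_n}+\frac2{\eta\sqrt l}.$$

So $(\pi_n)$ is tight on $[0,\infty)$.

Next we identify the limit. On $\{N\ge l\}$ write $\Theta_N=\Phi_1\circ\dots\circ\Phi_l(\Theta')$, where $\Theta'=\Phi_{l+1}\circ\dots\circ\Phi_N(0)$. Given $N$, the variable $\Theta'$ has the law of $\Theta_{N-l}\le\Theta_N$. Thus, for every $y$,

$$\limsup_n\mathbb E_n\big|e^{-\Theta_l}-e^{-\Theta_N}\big|\le\sup_n\pi_n(y,\infty)+\mathbb E\big[e^{-\Theta_l}-e^{-\Phi_1\circ\dots\circ\Phi_l(y)}\big].$$

The last term equals $\mathbb E[(1-e^{-y})^{\hat Z_l};\hat Z_l>0]$, where $\hat Z$ is a branching process whose environment consists of i.i.d. copies of $f_T\circ\dots\circ f_1$.

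Every positive state of the Markov chain $\hat Z$ is transient. Indeed, if $\mathbb P(\hat Z_1=0)>0$, each state leads to 0. Otherwise $\hat Z$ is nondecreasing, and it leaves each state with positive probability because $\mathbb P(H>0)>0$. So the last term tends to 0 as $l\to\infty$.

Let $l\to\infty$ and then $y\to\infty$. Together with (B), this gives $\pi_n\to\pi$. Tightness gives $\Theta<\infty$ a.s.

### Proof of Theorem 2

The hypothesis gives $\mathbb E[(\xi^*)^\delta\mid m]\le a^\delta+Cm^\delta$. By (2) and the inequality $\log(1+t)\le t^\delta/\delta$,

$$\mathbb E[g(y)\mid X]\le C\big(e^{-\delta y}+e^{-\delta(y-X)}\big).$$

Lemma 7(b), applied with $\delta/2$, now yields

$$\mathbb E\Delta_n^K\le Ce^{-\delta K}\big(\mathbb Ee^{-\delta Q_{n-1}}+\mathbb Ee^{-\delta Q_n}\big)\le Ce^{-\delta K}p_n .$$

So (9) holds, and Steps 1 and 2 apply. ∎

### Proof of Theorem 1

Put $\bar g=\mathbb Eg$, which is nonincreasing.

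Suppose first that $\int\bar g\,dv<\infty$. By (5) and Lemma 7(a),(c),

$$\mathbb E\Delta_n^K\le\mathbb E\,\bar g(K+Q_{n-1})\le Cp_n\int\bar g(K+y)\,v(dy).$$

Dominated convergence gives (9). So the limit exists and is positive.

It remains to show that $\mathbb P(\Theta<\infty)>0$ implies $\int\bar g\,dv<\infty$. Divergence of the integral then forces $\Theta=\infty$ a.s., and the limit is 0 by (B) and Step 1.

So suppose that $\mathbb P(\Theta<\infty)>0$. The law $\pi$ is stationary for the random map $\Phi_1$, with $\Phi_1(\infty)=\infty$. Since $\Phi_1$ preserves finiteness, $\pi$ conditioned on $[0,\infty)$ is also stationary. Let $Y'$ have this conditioned law and be independent of the environment.

For each $t$, the variable $\Phi_1(Y')\wedge t-Y'\wedge t$ has mean zero and is at least $-H$. As $t\to\infty$ it tends to $D_T^{Y'}-H$. Fatou's lemma gives $\mathbb ED_T^{Y'}\le\mathbb EH<\infty$. Hence there is a deterministic $y$ with

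$$\int\bar g\,d\nu=\mathbb ED_T^y<\infty,\qquad\text{where}\quad\nu=\sum_{k\ge0}\mathbb P(Y_k^y\in\cdot,\,T>k).$$

We now compare $\nu$ with $v$. For $k<T$ we have $Y_k^y=y+Q_k+D_k^y$. Therefore

$$v(x)-\nu[0,y+2x]\le\mathbb E\,\#\{k<T:\ Q_k\le x,\ D_k^y>x\}.$$

The first $k$ in this set is a stopping time, and the set is empty unless $D_T^y>x$. Let $S'$ be the walk restarted at that time, and $M'$ its running maximum. Every counted time corresponds to an index $i$ with $M_i'\le x$ and $M_i'-S_i'\le x$. By the block decomposition, the expected number of such indices is $U(x)v(x)$. Thus

$$v(x)-\nu[0,y+2x]\le\mathbb P(D_T^y>x)\,U(x)\,v(x)=o(v(x)),$$

because $U(x)=O(x)$ and $D_T^y$ is integrable.

By subadditivity, $\nu[0,x]\ge c\,v(x)$ for all $x$ at least some $x_0$. Since $\bar g$ is nonincreasing,

$$\int\bar g(t\vee x_0)\,v(dt)\le C\int\bar g\,d\nu<\infty .$$

Finally, $\bar g(t)\le\bar g(t\vee x_0)+x_0$ by the Lipschitz property, and $v(x_0)<\infty$. So $\int\bar g\,dv<\infty$. ∎

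## 5. The intermediate regime

We begin with a remark valid for every $\beta\in(0,1]$. Since $\mathbf Ee^{-\beta X}=1/\gamma$, the variable $X^-$ has all moments under $\mathbf P$. By (8) applied to $-S$, the descending ladder heights have finite mean. So Lemma 7(c) applies to $-S$. Also, by the renewal theorem, there is $l_0$ such that

$$v(x)\asymp1+x\ \ (x\ge0),\qquad v(I)\asymp|I|\ \text{ for intervals }I\subset[0,\infty)\text{ with }|I|\ge l_0.\tag{11}$$

### Proof of Theorem 3

Put $J=(1+\Lambda^+)u(\Lambda^+)$. By (1), the condition of the theorem is equivalent to $\mathbf EJ<\infty$. By (3),

$$\gamma^{-n}\mathbb P(Z_n>0)=\mathbf Ee^{-D_n}.$$

Write $\hat p_n=\mathbf P(M_n\le0)$. For $k\le n$ we have $D_n\ge D_k\ge S_k$, so $D_n\ge M_n$. Lemma 7(c) then gives $\mathbf Ee^{-D_n}\le C\hat p_n$ and

$$\mathbf E[e^{-D_n};M_n>x]\le C\hat p_n\int_x^\infty e^{-t}u(t)\,dt.\tag{12}$$

Fix $x\ge0$ and put $R_j=x-S_j$. Let $\mathbf P_x^\downarrow$ be the law $P_x^\uparrow$ of Section 3 for the walk $-S$. By the Markov property and Lemma 7(a),(c), for fixed $k$,

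$$\mathbf E[e^{-D_k};M_n\le x]/\hat p_n\to u(x)\,\mathbf E_x^\downarrow e^{-D_k}.\tag{13}$$

The same holds with $e^{-D_k}$ replaced by any bounded function of $f_1,\dots,f_k$.

**The case $\mathbf EJ=\infty$.** Apply Lemma 8 to $-S$, with $\omega=(f,\xi^*)$ and $\mathcal B=\{y-X\le\Lambda\}$. Up to a constant factor,

$$I(s,\omega)=\int v(dy)\,u(s+y-X)\,1_{\{0\le s+y-X\le\Lambda\}}.$$

Condition (i) follows from (11). For (ii), suppose that $\Lambda\ge2(x+X^-+l_0)$. Restricting to $s+y-X\in[\Lambda/2,\Lambda]$ gives $I(s,\omega)\ge cJ$ for $s\le x$, with $c$ independent of $x$. On the complementary event, $J\le C(1+x+X^-)^2$, which is integrable.

So $R_j\le\Lambda_j$ infinitely often, $\mathbf P_x^\downarrow$-a.s. Given the environment, $\Lambda_j$ still has law $P_{f_j}$. The Borel–Cantelli lemma and (2) therefore give $\sum_jq_j(R_{j-1})=\infty$ a.s.

If $D_\infty=d<\infty$, then $Y_{j-1}\le d+R_{j-1}$ for all $j$, and

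$$d\ge\sum_jq_j(d+R_{j-1})\ge e^{-d}\sum_jq_j(R_{j-1}).$$

Hence $D_\infty=\infty$ a.s. Since $D_n\ge D_k$ for $n\ge k$, (12) and (13) show that the limit is 0.

**The case $\mathbf EJ<\infty$.** We claim that

$$\lim_{k\to\infty}\limsup_{n\to\infty}\ \hat p_n^{-1}\,\mathbf E\big[1-e^{-(D_n-D_k)};M_n\le x\big]=0.\tag{14}$$

For an integer $K\ge1$,

$$1-e^{-(D_n-D_k)}\le1\Big\{\min_{k\le j\le n}R_j<K\Big\}+\sum_{j=1}^nq_j(Y_{j-1})\,1\{R_{j-1}\ge K\}.$$

By Lemma 7(a),(c), the contribution of the first term to (14) converges, as $n\to\infty$, to

$$\mathbf E[u(R_k)-u(R_k-K);M_k\le x]\le u(K)\,\mathbf P(M_k\le x).$$

This tends to 0 as $k\to\infty$.

For the second term, (2) and $Y_{j-1}\ge-S_{j-1}$ give $q_j(Y_{j-1})\le e^xE_{f_j}\min(1,e^{\Lambda_j-R_j})$. Split according to $R_{j-1}\in[i,i+1)$, and use Lemma 7(c) after time $j$. The contribution is at most

$$\frac{Ce^x}{\hat p_n}\sum_{i\ge K}w_i\sum_{j=1}^n\mathbf P\big(M_{j-1}\le x,\ R_{j-1}\in[i,i+1)\big)\,\hat p_{n-j},$$

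where $w_i=\mathbf E[\min(1,e^{\Lambda+X-i})\,u(i+1-X)]$. By Lemma 7(c),(d), this is at most $Ce^xu(x)\sum_{i\ge K}w_i$. Summing over the unit-spaced points $i+1-X\ge0$ and using subadditivity gives $\sum_iw_i\le C\,\mathbf EJ<\infty$. Letting $K\to\infty$ proves (14).

By (13) and (14), $\mathbf E_x^\downarrow[1-e^{-(D_\infty-D_k)}]\to0$ as $k\to\infty$. So $D_\infty<\infty$ a.s. under $\mathbf P_x^\downarrow$. The same two relations give

$$\mathbf E[e^{-D_n};M_n\le x]/\hat p_n\to u(x)\,\mathbf E_x^\downarrow e^{-D_\infty}>0.$$

These limits are nondecreasing and bounded in $x$. By (12), $\mathbf Ee^{-D_n}/\hat p_n$ converges to their supremum. ∎

## 6. The weak regime

Assume (A) and put $b_n=1/(na_n)$, a regularly varying sequence. Since $X^-$ has all moments, the stable limit has no negative jumps. So $u$ is regularly varying with index $\alpha-1>0$ (see [12, 14]).

We use two random walk estimates from [2, Proposition 2.1 and Corollary 2.4]. Let $s_0>0$ be the limiting stable density at 0. For each $t>0$ and all $y,z\ge0$,

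$$\mathbf E[e^{-t(z+S_n)};\,z+L_n\ge0]\sim s_0\,b_n\,v(z)\int_0^\infty e^{-tw}U(w)\,dw,$$

$$\mathbf E[e^{-t(z+S_n)};\,z+L_n\ge0,\ z+S_n\ge y]\le C_t\,b_n\,v(z)\,u(y)\,e^{-ty}.$$

Put $\Gamma_n(y,z)=\gamma^{-n}\mathbb P(Q_n^y\le z)$, which vanishes for $z<0$. By (5), for $z\ge0$,

$$\Gamma_n(y,z)=e^{\beta z}\,\mathbf E[e^{-\beta(z+S_n)};\,z+L_n\ge0,\ z+S_n\ge y].$$

The two estimates and the continuity theorem for Laplace transforms give

$$\Gamma_n(y,z)/b_n\to h(y)\,e^{\beta z}v(z),\qquad\Gamma_n(y,z)\le Cb_n\,e^{\beta(z-y)}u(y)v(z),\tag{15}$$

where $h(y)=s_0\int_y^\infty e^{-\beta w}U(w)\,dw$.

Let $\psi_n(y)=\gamma^{-n}\mathbb Ee^{-Q_n^y}=\int_0^\infty e^{-z}\Gamma_n(y,z)\,dz$. Since $\beta<1$, (15) gives

$$\psi_n(y)\le Cb_ne^{-\beta y}u(y),\qquad\psi_n(0)/b_n\to\theta_0\in(0,\infty).\tag{16}$$

We also need two summed bounds. With $\mu_i=e^{\beta i}\sum_{n\ge0}\psi_n(i)$,

$$\sum_{n\ge0}\Gamma_n(0,z)\le Ce^{\beta z},\qquad\sum_{0\le i\le r}\mu_i\le Cu(r).\tag{17}$$

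To see this, note that $\sum_n\Gamma_n(y,z)=e^{\beta z}\int_{[y,\infty)}e^{-\beta w}G(z,dw)$. The first bound follows from (7), because $v$ gives bounded mass to unit intervals. The second sum is at most

$$C\int_0^\infty e^{-(1-\beta)z}\int\min(1,e^{\beta(r-w)})\,G(z,dw)\,dz.$$

By (7), $G(z,[0,w])\le v(z)U(w)$. So the inner integral is at most $Cv(z)u(r)$, which proves the second bound.

### Proof of Theorem 4

Put $J=(1+\Lambda^++X^+)u(\Lambda^+)$. By (1), the condition of the theorem is equivalent to $\mathbf EJ<\infty$.

**An upper approximation.** For $n>2k$, define $Y_n^{(k)}$ like $Y_n$, but with $F_j$ replaced by $y\mapsto(y-X_j)^+$ for $k<j\le n-k$. By (4) and the Lipschitz property,

$$Q_n\le Y_n^{(k)}\le Y_n\le Y_n^{(k)}+\sum_{k<j\le n-k}\Delta_j^0 .\tag{18}$$

The composition of the last $k$ maps has the law of $\Psi=F_1\circ\dots\circ F_k$. For $z\ge\Psi(0)$, put $z_0=z$ and $z_j=F_j^{-1}(z_{j-1})$ for $1\le j\le k$. With $Y_k'$ an independent copy of $Y_k$,

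$$\gamma^{-n}\mathbb Ee^{-Y_n^{(k)}}=\gamma^{-2k}\int_0^\infty e^{-z}\,\mathbb E\big[\Gamma_{n-2k}(Y_k',z_k);\,z\ge\Psi(0)\big]\,dz.\tag{19}$$

We have $0\le z_j=z+S_j-\sum_{i\le j}g_i(z_i)\le z+S_j$. Since each $g_i$ is nonincreasing,

$$\begin{aligned}A_k&:=\gamma^{-k}\int_0^\infty e^{-z}\,\mathbb E\big[e^{\beta z_k}v(z_k);\,z\ge\Psi(0)\big]\,dz\\&\ \le\int_0^\infty e^{-(1-\beta)z}\,v(z)\,\mathbf E_z^\uparrow\exp\Big(-\beta\sum_{j\le k}g_j(z+S_j)\Big)\,dz<\infty.\end{aligned}\tag{20}$$

By (15) and dominated convergence, expression (19) divided by $b_n$ converges to

$$\theta_k=A_k\,\gamma^{-k}\,\mathbb Eh(Y_k).$$

Apply Fatou's lemma to the identity $\Gamma_{n+k}(0,0)=\gamma^{-k}\mathbb E\Gamma_n(Q_k,0)$, divided by $b_n$. This gives $\gamma^{-k}\mathbb Eh(Q_k)\le h(0)$. Since $h$ is decreasing and $Y_k\ge Q_k$,

$$\limsup_n\frac{\mathbb P(Z_n>0)}{\gamma^nb_n}\le\theta_k\le h(0)A_k.\tag{21}$$

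**The case $\mathbf EJ=\infty$.** Apply Lemma 8 to $S$, with $\mathcal B=\{y\le\Lambda\}$. Here

$$I(s,\omega)=\int U(dy)\,v(s+y+X)\,1_{\{s+y\le\Lambda\}}\le CJ.$$

By regular variation there is $l_1\ge1$ with $U(t/2)-U(t/4)\ge c\,u(t)$ for $t\ge l_1$. If $\Lambda\ge l_1+2x+8X^-$, restricting to $y\in(\Lambda/4,\Lambda/2]$ and using (11) gives $I(s,\omega)\ge cJ$ for $s\le x$. On the complementary event, $J\le C(1+x+|X|)(1+x+X^-)$, which is integrable.

So $z+S_{j-1}\le\Lambda_j$ infinitely often, $\mathbf P_z^\uparrow$-a.s. As in Section 5, the Borel–Cantelli lemma and (2) give $\sum_jg_j(z+S_j)=\infty$ a.s. By (20), $A_k\to0$. By (21), the limit is 0.

**The case $\mathbf EJ<\infty$.** Put

$$\varepsilon^K_{n,j}=\gamma^{-n}\mathbb E\big[(1-e^{-\Delta_j^K})e^{-Q_n}\big],\qquad\kappa(i)=\min(1,e^{\Lambda-K-i}).$$

If $Q_j\in[i,i+1)$, then $Q_{j-1}\le i+1+X_j$. So (2) and the Markov property give

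$$\varepsilon_{n,j}^K\le\sum_{i\ge0}\psi_{n-j}(i)\,\mathbf E\big[e^{-\beta X}\kappa(i)\,\Gamma_{j-1}(0,i+1+X)\big].$$

Use (16) when $j\le n/2$, and (15) when $j>n/2$. For $n\ge2$ this gives

$$\varepsilon_{n,j}^K\le Cb_n\,(c_j^K+d_{n-j}^K),$$

with $C$ independent of $K$, where

$$c_j^K=\sum_{i\ge0}e^{-\beta i}u(i)\,\mathbf E\big[e^{-\beta X}\kappa(i)\Gamma_{j-1}(0,i+1+X)\big],\qquad d_l^K=\sum_{i\ge0}e^{\beta i}\psi_l(i)\,\mathbf E\big[\kappa(i)(1+i+X^+)\big].$$

By (17),

$$\Sigma_K:=\sum_{j\ge1}c_j^K+\sum_{l\ge0}d_l^K\le C\,\mathbf E\sum_{i\ge0}\kappa(i)\big[u(i)+(1+i+X^+)\mu_i\big].$$

For $K=0$ the inner sum is at most $CJ$. Indeed, the terms with $i\le\Lambda^+$ are controlled by (17). For the remaining terms use $\mu_i\le Cu(i)\le Cu(\Lambda^+)(1+i-\Lambda^+)$ and the geometric decay of $\kappa$. Hence $\Sigma_0<\infty$. By dominated convergence, $\Sigma_K\to0$ as $K\to\infty$.

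By (18),

$$\liminf_n\frac{\mathbb P(Z_n>0)}{\gamma^nb_n}\ge\theta_k-C\Big(\sum_{j>k}c_j^0+\sum_{l\ge k}d_l^0\Big).$$

Comparing with (21) and letting $k\to\infty$ shows that the limit exists and is finite.

Finally, (4) gives $Y_n\le K+Q_n+\sum_{j\le n}\Delta_j^K$. Therefore

$$\gamma^{-n}\mathbb P(Z_n>0)\ge e^{-K}\Big(\psi_n(0)-\sum_{j\le n}\varepsilon_{n,j}^K\Big).$$

So the limit is at least $e^{-K}(\theta_0-C\Sigma_K)$, which is positive for large $K$. ∎

## 7. The finite variance case

**Proof of Corollary 5.** Here $u(x)\asymp v(x)\asymp1+x$, and we may take $a_n=\sqrt n$. Both $\mathbf P(L_n\ge0)$ and $\mathbf P(M_n\le0)$ are asymptotic to positive multiples of $n^{-1/2}$ [7].

Since $g$ is nonincreasing and 1-Lipschitz, the condition of Theorem 1 is equivalent to $\mathbb E\int_0^\infty g(y)\,dy<\infty$. The substitution $s=1-e^{-y}$ turns this into (K).

The condition of Theorem 3 becomes $\mathbb E[Z_1\lambda^2]<\infty$. In Theorem 4, the term containing $X^+$ is controlled by the Cauchy–Schwarz inequality, because $\mathbb E[m^\beta WX^2]=\gamma\,\mathbf EX^2<\infty$. ∎

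**Proof of Proposition 6.** Integrating (2) gives

$$\tfrac12E_f(\Lambda+X)^+\le\int_0^\infty g(y)\,dy\le C\,E_f\big[1+\log^2\xi^*\big].$$

Together with (1), this proves part 1.

Under the hypothesis of part 2, $e^{-g(X^+)}\ge\varepsilon/(1+A)$. So $g\le Cq$ on $[X^+,\infty)$, and $g\le C+X^+$ on $[0,X^+]$. By (2),

$$\int_0^\infty g(y)\,dy\le C\big(1+X^2+E_f\Lambda^+\big),$$

which proves part 2.

For part 3, let $m$ be uniform on $\{1/2,2\}$. Let $V\ge2$ be an independent integer-valued variable with $\mathbb E\log V<\infty$ and $\mathbb E\log^2V=\infty$. Consider the two environments

$$f(s)=1-\frac mV+\frac mVs^V,\qquad\tilde f(s)=\mathbb E[f(s)\mid m].$$

They give the same joint law of $(m,Z_1)$, with $\mathbb E[W\lambda]<\infty$ and $\mathbb E[W\lambda^2]=\infty$. For $f$ we have $\xi^*=V$, so $g(y)\ge\log V-y$ and (K) fails. The environment $\tilde f$ takes only two values, so part 2 applies and (K) holds. ∎
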